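# Morita Equivalences of Lie Algebroids Are Stable Isomorphisms

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that a Morita equivalence of Lie algebroids $A\to B$, in Lackman's sense, is a homotopy equivalence. Moreover, it can be deformed to an isomorphism between $A\times T\mathbb R^k$ and the pullback of $B$ to a vector bundle. The hypothesis can be checked one leaf at a time, and no integrability, regularity or compactness is assumed. We prove the corresponding result for higher Lie algebroids as well.

For finite $n$, we show that every $n$-equivalence can be deformed, after the same stabilization, to a finite-dimensional submersion with $n$-connected fibers. Hence the path space definition of equivalence agrees with that of Ginzburg and Crainic. As an application, we prove Lackman's conjectures on the invariance of cohomology and of representations up to homotopy.

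## 1. Introduction and Applications

### 1.1 Some History and Motivation

In 1949, Whitehead showed that homotopy equivalences of CW complexes are detected by homotopy groups. In 1961, Mazur [Ma] showed that tangentially homotopy equivalent closed manifolds become diffeomorphic after multiplication by a Euclidean space. For tangent bundles, then, homotopy theory is stable isomorphism theory. We will see that this is true of all Lie algebroids.

Call Lie algebroids $A\to X$ and $B\to Y$ *$n$-related* if there are a manifold $Z$ and submersions $p:Z\to X$, $q:Z\to Y$ with $n$-connected fibers such that $p^!A\cong q^!B$. For $n=1$ this is Ginzburg's weak Morita equivalence [G]. Crainic [C] proved that $n$-related algebroids have the same cohomology up to degree $n$, and Sparano and Vitagliano [SV] did the same for deformation cohomology.

In Part 3 of [L], Lackman proposed treating a Lie algebroid as a model of its fundamental $\infty$-groupoid. This led him to a different definition. Let $\mathcal P$ be the Banach manifold of $B$-paths [CF], with endpoint maps $s,t:\mathcal P\to Y$.

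**Definition 1.1** ([L]). A morphism $f:A\to B$ covering $\varphi:X\to Y$ is an *$n$-equivalence* if

1. $t:X\times_{\varphi,s}\mathcal P\to Y$ is a surjective submersion with $n$-connected fibers, and
2. $f$ identifies $A$ with $TX\times_{TY}B$.

For $n=\infty$ it is a *Morita equivalence*.

Three questions about this definition are left open in [L].

1. Are $n$-equivalent algebroids $n$-related? It is suggested there that $Z$ should be allowed to be infinite-dimensional.
2. For foliations, is Morita equivalence the leafwise homotopy equivalence of Baum and Connes [BC]?
3. Do $n$-equivalences preserve cohomology, and representations up to homotopy of length at most $n$? Both statements are conjectured there.

### 1.2 The Main Theorems

A *homotopy* of morphisms is a morphism $A\times T[0,1]\to B$. We call a morphism *étale* if, at every point, it induces isomorphisms on the kernel and the cokernel of the anchor.

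**Theorem 1.2.** *Let $f:A\to B$ be a morphism and let $0\le n<\infty$. The following are equivalent:*

1. *$f$ is an $n$-equivalence.*
2. *$f$ is étale and bijective on the set of leaves, and on each leaf it induces isomorphisms on $\pi_j$ for $j\le n$ and a surjection on $\pi_{n+1}$.*
3. *For some $k$, there are a submersion $\pi:X\times\mathbb R^k\to Y$ with $n$-connected fibers and an isomorphism $A\times T\mathbb R^k\cong\pi^!B$ over the identity, under which $f\circ\mathrm{pr}$ is homotopic to the projection $\pi^!B\to B$.*

**Theorem 1.3.** *The following are equivalent:*

1. *$f$ is a Morita equivalence.*
2. *$f$ is étale, bijective on the set of leaves, and a homotopy equivalence on each leaf.*
3. *$f$ is a homotopy equivalence of Lie algebroids.*
4. *Statement 3 of Theorem 1.2 holds with $\pi$ the projection of a vector bundle.*

Nothing in statement 2 asks the homotopy inverses on different leaves to be compatible, although the leaves may change dimension and accumulate on one another.

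By a higher Lie algebroid we mean a finite-dimensional $NQ$-manifold. If $\mathcal N$ has base $Y$ and $W\to Y$ is a nonnegatively graded vector bundle, put $W^!\mathcal N=T[1]W\times_{T[1]Y}\mathcal N$.

**Theorem 1.4.** *Let $f:\mathcal M\to\mathcal N$ be a morphism of higher Lie algebroids. Suppose it is a quasi-isomorphism of tangent complexes at every point, bijective on the set of leaves, and a homotopy equivalence on each leaf. Then there are a graded vector space $V$ and a graded vector bundle $W$, both of finite rank, and an isomorphism*
$$\mathcal M\times T[1]V\cong W^!\mathcal N$$
*under which $f\circ\mathrm{pr}$ is homotopic to the projection. In particular, $f$ is a homotopy equivalence.*

Over a point, this is the familiar fact that quasi-isomorphic $L_\infty$-algebras differ by contractible factors.

### 1.3 Rough Idea of the Proof

We replace algebroid paths by words in the flows of finitely many sections. The words form an infinite-dimensional vector space. We map a Euclidean space into it so that every nonempty open convex set has $n$-connected preimage. This makes the Euclidean space behave like a path space up to degree $n$. The map is only continuous, but short flows absorb the error made in smoothing it. For $n=\infty$, we then stretch a tubular neighborhood of a section until it fills the total space.

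Several ingredients are classical. Space-filling maps with highly connected fibers are due to Bestvina, Walsh and Wilson (see [Be], [F2]), and Ferry [F1] proved a topological predecessor of Theorem 1.2. Short flows are used as in the bisubmersions of [AS]. The stretching combines Mazur's argument with Stallings' engulfing and Klee's graph trick.

The closest result for submersions is that of Meigniez [Me], by which a submersion with contractible fibers is stably a bundle. Here the main task is to produce such a submersion. Homotopy invariance of twisted cohomology is studied in [JM] and [BF], and that of $\infty$-local systems in [AQV].

### 1.4 Applications

The first application answers questions 1 and 2.

**Corollary 1.5.** *For $0\le n\le\infty$, two Lie algebroids are joined by a zigzag of $n$-equivalences if and only if they are $n$-related. For $n=\infty$, this holds if and only if they are homotopy equivalent. The Morita equivalences of regular foliations are exactly the smooth leafwise homotopy equivalences.*

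The next answers question 3. Let $\mathrm{Rep}_n(A)$ be the category of representations up to homotopy [AC] in degrees $0,\dots,n-1$, with homotopy classes of morphisms.

**Theorem 1.6.** *Let $f:A\to B$ be an $n$-equivalence, with $n$ finite.*

1. *For every bounded representation up to homotopy $E$ in degrees $\geq0$, the map $H^j(B,E)\to H^j(A,f^*E)$ is bijective for $j\le n$ and injective for $j=n+1$.*
2. *The functor $f^*:\mathrm{Rep}_n(B)\to\mathrm{Rep}_n(A)$ is an equivalence.*

We also obtain a classification, which for tangent bundles is Mazur's theorem.

**Corollary 1.7.** *We have $A\times T\mathbb R^k\cong B\times T\mathbb R^{k'}$ for some $k,k'$ if and only if there is a Morita equivalence $A\to B$ for which $\varphi^*TY$ is stably isomorphic to $TX$. Consequently, $A$ and $B$ are Morita equivalent if and only if their pullbacks to the normal bundles of $X$ and $Y$ in $\mathbb R^N$ are isomorphic for large $N$.*

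Finally, consider Lie groupoids with contractible source fibers, for which the van Est map is an isomorphism in every degree. A stack has essentially at most one such presentation.

**Corollary 1.8.** *Let $G$ and $H$ be Morita equivalent Hausdorff Lie groupoids with contractible source fibers. Then for some $k$, $G\times\mathrm{Pair}(\mathbb R^k)$ is isomorphic to the pullback of $H$ to a vector bundle over its base.*

### 1.5 Structure of the Paper

Section 2 reduces Definition 1.1 to a condition on leaves. Sections 3 and 4 contain the two main constructions, which work for any finitely generated singular foliation. Section 5 proves the main theorems, and Section 6 the applications. The quoted results (A1)–(A4) are stated in the appendix.

Everything is smooth unless stated otherwise. Bases of algebroids are connected, Hausdorff and second countable. An $n$-connected space is nonempty.

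## 2. Basics of Leafwise Homotopies and Path Spaces

Let $\xi_1,\dots,\xi_m$ be vector fields on $Y$ with $[\xi_i,\xi_j]=\sum_l c_{ij}^l\xi_l$. They generate a singular foliation $\mathcal F$. Its leaves are initial submanifolds, and we always give them their manifold topology. For a Lie algebroid $B$ with anchor $\rho$, we take $\xi_i=\rho(b_i)$, where the sections $b_i$ span $B$.

If $\psi_t$ is the flow of $Z_t=\sum a_i(t,\cdot)\xi_i$, then
$$\psi_t^*\xi_j=\sum_l u_{jl}(t,\cdot)\,\xi_l \tag{2.1}$$
for a smooth invertible matrix $u$. Indeed, write $[Z_t,\xi_j]=\sum_l c_{jl}\xi_l$ and solve $\dot u=(c\circ\psi_t)u$ with $u(0)=I$.

A map $\varphi:X\to Y$ is *transverse* if it is transverse to every leaf $L$. In that case $X_L=X\times_YL$ is a manifold. A homotopy $\varphi_t$ is *leafwise* if
$$\partial_t\varphi_t(x)=\sum a_i(t,x)\,\xi_i(\varphi_t(x))$$
for smooth functions $a_i$.

A morphism $f$ is étale exactly when $0\to A\to TX\oplus\varphi^*B\to\varphi^*TY\to0$ is exact. Equivalently, $\varphi$ is transverse and $A\cong\varphi^!B$. The leaves of $A$ are then the components of the manifolds $X_L$.

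**Lemma 2.1.**

1. *Let $\varphi_t$ be a leafwise homotopy with $\varphi_0$ transverse. Then every $\varphi_t$ is transverse. If $\mathcal F$ comes from $B$, there is an isomorphism $\varphi_0^!B\cong\varphi_1^!B$ over the identity under which the projections to $B$ are homotopic.*
2. *A morphism homotopic to an étale morphism is étale.*

*Proof.* Fix $x$, and let $\psi_t$ be the flow of $\sum a_i(t,x)\xi_i$, defined near $\varphi_0(x)$. For $v\in T_xX$, the vector $d\varphi_t(v)$ solves the variational equation of this flow, with inhomogeneous term $\sum da_i(v)\xi_i$. By variation of constants and (2.1),
$$d\varphi_t(v)\equiv d\psi_t\,d\varphi_0(v)\pmod{\mathrm{span}(\xi_i)}. \tag{2.2}$$
This proves transversality.

Write $\Phi:X\times[0,1]\to Y$ for the homotopy. The flow of the section $\sigma=(\partial_t,\sum a_ib_i)$ of $\Phi^!B$ gives an isomorphism $\varphi_0^!B\times T[0,1]\cong\Phi^!B$. This proves statement 1.

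A homotopy of morphisms $H$ covers a leafwise homotopy, with $\sum a_ib_i=H(\partial_t)$. If $H$ is étale at $t=0$, it induces a morphism $A\times T[0,1]\to\Phi^!B$ over the identity. This morphism sends $\partial_t$ to $\sigma$, so it intertwines their flows. It is invertible at $t=0$, hence at all times. ∎

**Proposition 2.2.** *For $0\le n\le\infty$, a morphism is an $n$-equivalence if and only if it is étale and each map $X_L\to L$ has $n$-connected homotopy fibers.*

*Proof.* Let $b$ be a compactly supported section of $B$. Let $\Psi$ be its flow by automorphisms of $B$, covering $\psi$. For a $B$-path $a$ with base path $\bar a$, set
$$a^r(t)=\Psi_{r(1-t)}(a(t))-r\,b\big(\psi_{r(1-t)}(\bar a(t))\big).$$
This is an action of $\mathbb R$ on $\mathcal P$. It fixes the endpoint and moves the initial point by $\psi_r$.

Now write $a(t)=\sum a_i(t)b_i(\bar a(t))$, and let $\theta$ be the time-one flow of $\sum a_i(t)\xi_i$. The image of $d(s,t)$ at $a$ is
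$$\{(v,v'):v'\equiv d\theta(v)\bmod\rho(B)\}.$$
One inclusion is the computation (2.2). For the other, vary the initial point while keeping the $a_i$ fixed, and use the actions above. Hence $t:X\times_Y\mathcal P\to Y$ is a submersion exactly when $\varphi$ is transverse.

Let $y\in L$ and put $\mathcal P^y=t^{-1}(y)$. The homotopy $a_r(t)=r\,a(1-r+rt)$ contracts $\mathcal P^y$. The map $s:\mathcal P^y\to L$ is continuous because $L$ is initial. It is locally trivial: near $z\in L$, compose the actions of sections whose anchors form a basis of $T_zL$.

The fiber in Definition 1.1 is $X_L\times_L\mathcal P^y$. It is therefore a homotopy fiber of $X_L\to L$. ∎

## 3. Replacing a Map With a Submersion

Let $\Lambda=\bigcup_N\mathbb R^N$ be the space of finitely supported real sequences, with the $\ell^1$ norm. A smooth map into $\Lambda$ is one that is locally a smooth map into some $\mathbb R^N$. Fix a finite $n\geq0$ and put $q=2n+8$.

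### 3.1 A Space-Filling Map

**Lemma 3.1.** *There is a continuous map $\gamma:\mathbb R^q\to\Lambda$, sending each compact set into some $\mathbb R^N$, such that $\gamma^{-1}(U)$ is $n$-connected for every nonempty open convex $U\subset\Lambda$.*

*Proof.* Enumerate as $U_0,U_1,\dots$ the open neighborhoods, of positive rational radius, of convex hulls of nonempty finite sets of rational points. Every compact subset of a nonempty open convex set $U$ lies in some $U_l\subset U$.

We construct finite contractible simplicial complexes $K_0\subset K_1\subset\cdots$ of dimension at most $n+2$. They carry compatible maps $\gamma:K_i\to\Lambda$ that are affine on simplices. Let $K_0$ be a point.

Given $K_i$, subdivide it barycentrically. For $l\le i$, let $S_l$ be the subcomplex of simplices of dimension at most $n$ that $\gamma$ maps into $U_l$. Attach a cone on each $S_l$, sending its apex into $U_l$. (The cone on the empty set is a point.)

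The resulting complex $K'$ is homotopy equivalent to $K'/K_i$, which has dimension at most $n+1$. So there is a simplicial homotopy equivalence to $K'$ from a finite complex of dimension at most $n+1$. Let $K_{i+1}$ be its simplicial mapping cone [H, §2.C]. This is contractible and has dimension at most $n+2$. Extend $\gamma$ affinely, with arbitrary values on the new vertices.

The telescope $T=\bigcup_iK_i\times[i,i+1]$ is a contractible, locally compact polyhedron of dimension at most $n+3$. Define $\gamma_T(p,t)=\gamma(p)$. We claim that $\gamma_T^{-1}(U)$ is $n$-connected.

It is nonempty because it contains an apex. A sphere of dimension at most $n$ in it can be slid forward into some $K_i\times\{i\}$, and its image under $\gamma$ lies in some $U_l\subset U$. At a sufficiently late stage, every simplex of the subdivided $K_i$ that meets the sphere is mapped into $U_l$. Cellular approximation inside these simplices moves the sphere into $S_l$. It then contracts in the cone on $S_l$, which is mapped into $U_l$. This proves the claim.

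Embed $T$ as a closed subpolyhedron of $\mathbb R^{2n+7}$, and triangulate so that it is a full subcomplex. Its open star $O$ has a retraction $r:O\to T$, together with a deformation of the identity to $r$ along the fibers of $r$. Hence $O$ is contractible and $(\gamma_Tr)^{-1}(U)\simeq\gamma_T^{-1}(U)$.

By (A1), $O\times\mathbb R$ is homeomorphic to $\mathbb R^q$. Take $\gamma=\gamma_T\circ r\circ\mathrm{pr}$. ∎

**Lemma 3.2.** *Let $j\le n+1$ and $\varepsilon>0$. Let $v:\partial D^j\to\mathbb R^q$ be continuous, and let $\lambda:D^j\to\Lambda$ be a continuous extension of $\gamma v$. Then $v$ has a continuous extension $\bar v$ to $D^j$ with $|\gamma\bar v-\lambda|<2\varepsilon$.*

*Proof.* Triangulate $D^j$ so that $\lambda(\tau)$ has diameter less than $\varepsilon$ for every simplex $\tau$. Let $U_\tau$ be the $\varepsilon$-neighborhood of the convex hull of $\lambda(\tau)$. These sets increase with $\tau$. By Lemma 3.1 and induction over skeleta, we can extend $v$ so that $\bar v(\tau)\subset\gamma^{-1}(U_\tau)$. ∎

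### 3.2 Words of Flows

Vectors will be rows with the $\ell^1$ norm. The norm of a matrix is the largest norm of a row. Fix $\delta>0$ with $e^{m\delta}\le 5/4$.

Multiplying all the $\xi_i$ by a positive function $h$ does not change $\mathcal F$. It replaces $c_{ij}^l$ by
$$hc_{ij}^l+\xi_i(h)\delta_j^l-\xi_j(h)\delta_i^l.$$
Take $h$ to be a locally finite sum of sufficiently small bump functions. We may then assume that each $\xi_i$ is complete, and that each matrix $(c_{ij}^l)_{j,l}$ has norm at most $\delta$ everywhere.

Extend the list periodically by $\xi_{i+m}=\xi_i$, and let $\psi^i$ be the flow of $\xi_i$. For $w\in\Lambda$ put
$$g_w=\psi^1_{w_1}\circ\psi^2_{w_2}\circ\cdots.$$
The derivative of $g_w(z)$ with respect to $w_p$ is the pushforward of $\xi_p$ by the first $p-1$ flows. By (2.1), it equals $\sum_lR_{pl}(w,z)\,\xi_l(g_wz)$. The row $R_p$ is smooth, and it differs from the standard basis vector of index $p$ mod $m$ by at most $\exp(\delta\sum_{i<p}|w_i|)-1$.

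Let $J=(-1,1)^m$ and write $w=(\mu,\lambda)\in J\times\Lambda$. Let $R'$ consist of the first $m$ rows of $R$, and $R''$ of the remaining rows. Then, uniformly in $z$,
$$\|R'-I\|\le\tfrac14,\qquad \|R''\|\le 2e^{\delta|\lambda|}. \tag{3.1}$$
The point $g_{(\mu,\lambda)}(z)$ is constant along every solution of
$$\dot\mu R'+\dot\lambda R''=0. \tag{3.2}$$
So a small change of $\lambda$ can be compensated by a small change of $\mu$, however many coordinates of $\lambda$ are involved.

### 3.3 The Replacement Theorem

**Theorem 3.3.** *Let $\varphi:X\to Y$ be transverse, and suppose each $X_L\to L$ has $n$-connected homotopy fibers. Put $k=m+2n+8$. There is a smooth map $w:\mathbb R^k\to\Lambda$ such that*
$$\pi(x,v)=g_{w(v)}(\varphi(x))$$
*is a submersion $X\times\mathbb R^k\to Y$ with $n$-connected fibers. It is leafwise homotopic to $\varphi\circ\mathrm{pr}$.*

*Proof.* **Step 1: a continuous model.** Define
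$$\pi_0:X\times J\times\mathbb R^q\to Y,\qquad \pi_0(x,\mu,v)=g_{(\mu,\gamma(v))}(\varphi(x)).$$
We show that its fiber over $y\in L$ is $n$-connected. Let $(x,\mu,v):\partial D^j\to\pi_0^{-1}(y)$ be continuous, with $0\le j\le n+1$.

Put $e(w)=g_w^{-1}(y)$. This is continuous into $L$ on each $\mathbb R^N$, and $\varphi x=e(\mu,\gamma v)$. In particular, $x$ is continuous into $X_L$. Extend $(\mu,\gamma v)$ to a map $w_0:D^j\to J\times\mathbb R^N$, with $N$ a multiple of $m$. By hypothesis, $x$ extends to a map $\bar x:D^j\to X_L$ for which there is a homotopy $H_\tau$ in $L$, relative to $\partial D^j$, from $ew_0$ to $\varphi\bar x$.

We realize this homotopy by lengthening the word. The map
$$L\times\mathbb R^m\to L\times L,\qquad(z,\nu)\mapsto(z,g_\nu^{-1}z)$$
is a submersion along $\nu=0$. So near the diagonal there is a smooth map $\nu(z,z')$ with $\nu(z,z)=0$ and $g_{\nu(z,z')}^{-1}z=z'$.

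Choose a fine subdivision $\tau_i$ of $[0,1]$, and append to $w_0$ the blocks $\nu(H_{\tau_i},H_{\tau_{i+1}})$ in order. These blocks vanish on $\partial D^j$. We obtain an extension $(\bar\mu,\bar\lambda)$ of $(\mu,\gamma v)$ such that
$$g_{(\bar\mu,\bar\lambda)}(\varphi\bar x)=y.$$

By Lemma 3.2, extend $v$ to $\bar v$ with $|\gamma\bar v-\bar\lambda|<2\varepsilon$. At each point of $D^j$, move $\lambda$ linearly from $\bar\lambda$ to $\gamma\bar v$. Solve (3.2) with $z=\varphi\bar x$, starting from $\bar\mu$. The image of $\bar\mu$ is compact, so by (3.1) the solutions remain in $J$ if $\varepsilon$ is small.

Their endpoints form a continuous map $\mu':D^j\to J$ extending $\mu$. Then $(\bar x,\mu',\bar v)$ is the required disc in $\pi_0^{-1}(y)$.

**Step 2: smoothing.** Let $d(\mu)$ be the distance from $\mu$ to $\partial J$, and put $\eta(v)=\frac18e^{-\delta(|\gamma(v)|+1)}$. Choose a smooth map $\Gamma:J\times\mathbb R^q\to\Lambda$ with
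$$|\Gamma(\mu,v)-\gamma(v)|\le\eta(v)d(\mu),\qquad\|\partial_\mu\Gamma\|\le\eta(v).$$
To construct it, let $\chi_i$ be a locally finite partition of unity on $J$ with compact supports. Set $\Gamma=\sum\chi_i(\mu)\gamma_i(v)$, where $\gamma_i$ is smooth, $|\gamma_i-\gamma|\le\varepsilon_i\eta$, and the constants $\varepsilon_i$ are sufficiently small.

Put $\Gamma_s=(1-s)\gamma+s\Gamma$ and $\pi_s=g_{(\mu,\Gamma_s)}(\varphi(x))$. For fixed $x$ and $v$, the value of $\pi_s$ is constant along solutions $\mu(s)$ of
$$\dot\mu\,\big(R'+(\partial_\mu\Gamma_s)R''\big)=-(\Gamma-\gamma)R''. \tag{3.3}$$
By (3.1), the matrix on the left is within $1/2$ of $I$, and $|\dot\mu|\le d(\mu)/2$. Solutions therefore stay in $J$ throughout $0\le s\le1$, in both time directions.

The coefficients and their $\mu$-derivatives are continuous in all variables. Hence the time-one map is a homeomorphism of $X\times J\times\mathbb R^q$ carrying the fibers of $\pi_0$ onto those of $\pi_1$.

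Thus the smooth map $\pi=\pi_1$ has $n$-connected fibers. Its $\mu$-derivatives span the tangent space of the leaf, because the matrix in (3.3) is invertible. Its $x$-derivatives span the normal space, by transversality and (2.1). So $\pi$ is a submersion.

Finally, identify $J\times\mathbb R^q$ with $\mathbb R^k$ and put $w=(\mu,\Gamma)$. The homotopy $g_{tw}\circ\varphi$ is leafwise. ∎

## 4. Replacing a Map With a Vector Bundle

Assume now that $\varphi$ is transverse and that each $X_L\to L$ is a homotopy equivalence. Let $d=\max(\dim X,\dim Y)$. Apply Theorem 3.3 with $n=d+1$ to obtain $\pi':P'=X\times\mathbb R^k\to Y$.

By (A2), $\pi'$ has a section $s$. Let $Q'\subset P'$ be an open fiberwise tubular neighborhood of $s(Y)$. Thus $\pi'|_{Q'}$ is a vector bundle with zero section $s$.

**Lemma 4.1.** *For every compact $D'\subset Q'$, there is a homotopy $\varrho_t:P'\to P'$ such that $\pi'\varrho_t$ is leafwise, $\varrho_0=\mathrm{id}$, $\varrho_1(P')\subset s(Y)$, and $\varrho_t(D')\subset Q'$ for all $t$.*

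*Proof.* First contract $P'$ linearly onto $X\times\{0\}$. The composite of this contraction with $\pi'$ is leafwise, by the formula in Theorem 3.3. Then use (A2) to move $X\times\{0\}$ into $s(Y)$ along the fibers of $\pi'$. This gives a homotopy $r_t$ with all the required properties except the last. Make it stationary near $t=0$ and $t=1$.

The maps $r_ts$ and $s\pi'r_ts$ lift the same map $Y\times[0,1]\to Y$, and they agree near $t=0,1$. Since $d+2=n+1$, (A2) gives a homotopy of lifts $H(y,t,u)$ from the first ($u=0$) to the second ($u=1$), stationary for $t=0,1$.

Choose a function $\chi:P'\to[0,1]$ with compact support in $Q'$ and equal to $1$ on $D'$. Scaling the fibers of $Q'$ with a second cutoff function gives a fiber-preserving homotopy $c_t$ of the identity. We arrange that it preserves $Q'$ and that $c_1=s\pi'$ on an open neighborhood $N$ of $\operatorname{supp}\chi$. Define
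$$\tilde r_t(p)=\begin{cases}H(\pi'(p),t,\chi(p)),&p\in N,\\ r_t(c_1(p)),&p\notin\operatorname{supp}\chi.\end{cases}$$
The two formulas agree on the overlap, and $\pi'\tilde r_t=\pi'r_tc_1$. Also $\tilde r_0=c_1$, while $\tilde r_1(P')$ and every $\tilde r_t(D')$ lie in $s(Y)$. Let $\varrho_t$ be $c_t$ followed by $\tilde r_t$. ∎

To turn this homotopy into an isotopy, fix a proper embedding $\iota:P'\to\mathbb R^l$. Put
$$P=P'\times\mathbb R^l,\qquad Q=Q'\times\mathbb R^l,\qquad\pi=\pi'\circ\mathrm{pr}.$$
Choose lifts of the $\xi_i$ to $P$, and finitely many vector fields spanning $\ker d\pi$. Together they generate an involutive module. We call a time-dependent combination of these generators, with smooth compactly supported coefficients, *admissible*. If $h_t$ is the flow of an admissible field, then $\pi h_t$ is leafwise.

**Lemma 4.2.** *Let $C\subset P$ and $D\subset Q$ be compact. There is an admissible field whose coefficients vanish on $D$ and whose time-one flow maps $C$ into $Q$.*

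*Proof.* We may assume $D\subset C$. Let $C'$ and $D'$ be their projections to $P'$, and take $\varrho_t$ from Lemma 4.1.

The map $(t,p)\mapsto(t,\varrho_t(p),\iota(p))$ is a proper embedding. Along its image, the velocity $(\partial_t\varrho_t,0)$ is a smooth combination of the generators. Extend the coefficients and cut them off. This gives an admissible field whose flow $\kappa_t$ satisfies
$$\kappa_t(p,\iota(p))=(\varrho_t(p),\iota(p))\qquad(p\in C').$$

Precede $\kappa_t$ by the vertical isotopy
$$(p,u)\mapsto\big(p,\ t\iota(p)+(1-t+t\varepsilon)u\big),$$
with its generator cut off away from the track of $C$. This isotopy keeps $D$ in $Q$ and squeezes $C$ close to the graph of $\iota$. For small $\varepsilon>0$, the concatenation is the flow $h_t$ of an admissible field $Z_t$, with $h_1(C)\subset Q$ and $h_t(D)\subset Q$ for all $t$.

Choose a function $\beta$ with compact support in $Q$ and equal to $1$ near $\bigcup_th_t(D)$. The flow $h'_t$ of $\beta Z_t$ preserves $Q$ and agrees with $h_t$ on $D$. So the isotopy $(h'_t)^{-1}h_t$ moves $C$ into $Q$. Its generator is $(h'_t)^*((1-\beta)Z_t)$. By (2.1), applied on $P$, this field is admissible with coefficients vanishing on $D$. ∎

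**Theorem 4.3.** *The map $\varphi\circ\mathrm{pr}:X\times\mathbb R^{k+l}\to Y$ is leafwise homotopic to the projection of a vector bundle.*

*Proof.* Choose compact exhaustions $C_i$ of $P$ and $D_i$ of $Q$, with $C_0=\emptyset$. We construct diffeomorphisms $F_i$ of $P$ with $F_i(C_i)\subset Q$, starting from $F_0=\mathrm{id}$. Given $F_i$, apply Lemma 4.2 with
$$C=F_i(C_{i+1}),\qquad D=F_i(C_i)\cup D_i.$$
Let $F_{i+1}$ be $F_i$ followed by the resulting time-one flow.

For $j\ge i$ we have $F_j=F_i$ on $C_i$. Hence $F=\lim F_i$ is an open embedding $P\to Q$. It is surjective, because $F_j(F_i^{-1}(z))=z$ for all $z\in D_i$ and $j\geq i$. Therefore $\pi F$ is a vector bundle projection.

Concatenate the isotopies over time intervals accumulating at $1$. On each compact set, the resulting homotopy is eventually stationary and its coefficients are eventually zero. Its composite with $\pi$ is therefore a smooth leafwise homotopy from $\pi$ to $\pi F$. By Theorem 3.3, $\pi$ is leafwise homotopic to $\varphi\circ\mathrm{pr}$. ∎

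## 5. Proofs of the Main Theorems

### 5.1 Lie Algebroids

*Proof of Theorem 1.2.* Statements 1 and 2 are equivalent by Proposition 2.2 and the long exact homotopy sequence. If they hold, then $A\times T\mathbb R^k=(\varphi\circ\mathrm{pr})^!B$. Theorem 3.3 and Lemma 2.1 now give statement 3.

Conversely, assume statement 3. The projection $\pi^!B\to B$ satisfies statement 2, by (A2) applied to each $\pi^{-1}(L)\to L$. Statement 2 is invariant under homotopy, by Lemma 2.1 and the fact that homotopies restrict to leaves. So it holds for $f\circ\mathrm{pr}$, and hence for $f$. ∎

*Proof of Theorem 1.3.* Proposition 2.2 and Whitehead's theorem give $1\Leftrightarrow2$. Theorem 4.3 and Lemma 2.1 give $2\Rightarrow4$.

For a vector bundle $\pi$, the projection $\pi^!B\to B$ is a homotopy equivalence: the zero section gives an inverse, and scaling gives the homotopy. The same applies to $\mathrm{pr}$, so $4\Rightarrow3$.

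Finally, suppose $g$ is a homotopy inverse of $f$. By Lemma 2.1, $gf$ and $fg$ are étale. So at $\varphi(x)$, the maps induced by $g$ on the kernel and cokernel of the anchor are both surjective and injective. It follows that $f$ is étale at $x$. Restricting the homotopies to leaves gives the rest of statement 2. ∎

### 5.2 Higher Lie Algebroids

A splitting identifies a higher Lie algebroid $\mathcal N$ with $\bigoplus_{i\ge1}E_i[i]$. Its tangent complex is
$$\cdots\to E_2\xrightarrow{\partial}E_1\xrightarrow{\rho}TY,$$
and $\rho(\Gamma(E_1))$ is a finitely generated singular foliation. A section $e$ of $E_i$ defines a contraction $\iota_e$ of degree $-i$. For transverse $\varphi$, the pullback $\varphi^!\mathcal N=T[1]X\times_{T[1]Y}\mathcal N$ exists, and its projection to $\mathcal N$ is a pointwise quasi-isomorphism.

*Proof of Theorem 1.4.* **Step 1: reduction to a common base.** Statement 1 of Lemma 2.1 holds for $\mathcal N$. Indeed, split $\Phi^!\mathcal N$ and let $\sigma$ be as in that proof. Then $\iota_\sigma^2=0$ and $\iota_\sigma dt=1$. So $\iota_\sigma$ and $[Q,\iota_\sigma]$ generate a local action of $T[1]\mathbb R$ covering translation in $t$. This action identifies $\Phi^!\mathcal N$ with $\varphi_0^!\mathcal N\times T[1][0,1]$.

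The morphism $f$ factors through a pointwise quasi-isomorphism $\mathcal M\to\varphi^!\mathcal N$ over the identity, so these two algebroids have the same leaves. Theorem 4.3 then gives $\varphi^!\mathcal N\times T[1]\mathbb R^k\cong\pi^!\mathcal N$ for some $k$ and some vector bundle $\pi$, compatibly up to homotopy with the projections. Every vector bundle on the total space of $\pi$ is pulled back from $Y$. It therefore suffices to treat the case where $f$ covers the identity.

**Step 2: making $f$ surjective.** Choose finitely many homogeneous sections $e_\alpha$ spanning the bundles $E_i(\mathcal N)$ for $i\ge2$. For each $e_\alpha\in\Gamma(E_i)$, give $V$ a coordinate $w_\alpha$ of degree $i-1$.

On $\mathcal N\times T[1]V$, the vector field $[Q,\sum w_\alpha\iota_{e_\alpha}]$ has degree zero. It is locally nilpotent, because it raises the polynomial degree in the variables $w_\alpha,dw_\alpha$, which have positive degree. Composing $f\times\mathrm{id}$ with its exponential and with the projection gives a morphism
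$$p:\mathcal M'=\mathcal M\times T[1]V\to\mathcal N.$$
The exponential of $[Q,t\sum w_\alpha\iota_{e_\alpha}]$ gives a homotopy from $f\circ\mathrm{pr}$ to $p$.

The linear part of $p$ extends that of $f$, so it is a quasi-isomorphism. Its image contains each $e_\alpha$ and $\partial e_\alpha$. Since $E_1(\mathcal M)$ surjects onto $E_1(\mathcal N)/\partial E_2(\mathcal N)$, the linear part of $p$ is surjective.

**Step 3: identifying the kernel.** The kernel $K_\bullet$ of this linear part is an exact complex of vector bundles in degrees $i\geq1$. Let $W_i=\partial K_{i+1}$. Choose a splitting of $\mathcal M'$ and projections $E_i(\mathcal M')\to W_i$. These define a map of graded manifolds $\mathcal M'\to W$, which extends uniquely to a $Q$-morphism $\mathcal M'\to T[1]W$.

Together with $p$, this gives a morphism $\mathcal M'\to W^!\mathcal N$ over $\mathcal N$. On $K_i$ its linear part is the isomorphism $(\mathrm{pr},\pm\partial):K_i\to W_i\oplus W_{i-1}$. The whole linear part is therefore invertible, and so is the morphism.

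As before, $W^!\mathcal N\to\mathcal N$ and $\mathrm{pr}$ are homotopy equivalences, so $f$ is one. ∎

## 6. Proofs of the Applications

### 6.1 Comparison and Classification

*Proof of Corollary 1.5.* By Theorems 1.2 and 1.3, the source and target of an $n$-equivalence are $n$-related. Being $n$-related is transitive: take fiber products, and note that by (A2) submersions with $n$-connected fibers are closed under composition. Conversely, the projections $p^!A\to A$ and $q^!B\to B$ are $n$-equivalences.

The remaining statements follow from Theorem 1.3. For regular foliations, morphisms are smooth maps taking leaves into leaves, and homotopies of morphisms are leafwise homotopies through such maps. ∎

*Proof of Corollary 1.7.* Let $E\to Y$ be the vector bundle of Theorem 1.3. Then $\mathrm{pr}^*TX\oplus\mathbb R^k\cong\pi^*(TY\oplus E)$ and $\pi\simeq\varphi\circ\mathrm{pr}$. So the tangential condition makes $E$ stably trivial, and increasing $k$ makes it trivial.

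Conversely, a stable isomorphism gives the Morita equivalence
$$A\to A\times T\mathbb R^k\cong B\times T\mathbb R^{k'}\to B,$$
which satisfies the tangential condition. For the last statement, apply the first to the total spaces of the normal bundles, which are parallelizable and of equal dimension. ∎

*Proof of Corollary 1.8.* A Morita bibundle has contractible fibers over both bases. It therefore makes the Lie algebroids $\infty$-related. By Corollary 1.5 and Theorem 1.3, $\mathfrak g\times T\mathbb R^k\cong\pi^!\mathfrak h$ for a vector bundle $\pi$. Both $G\times\mathrm{Pair}(\mathbb R^k)$ and $\pi^!H$ are source simply connected, so Lie's second theorem applies. ∎

### 6.2 Representations up to Homotopy

*Proof of Theorem 1.6.* We first treat the projection $\pi^!B\to B$, where $\pi:Z\to Y$ is a submersion with $n$-connected fibers. Let $T_\pi=\ker d\pi$. Tensor products are over $C^\infty(Y)$.

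**Step 1: cohomology.** This is Crainic's argument [C]. Filter $\Omega(\pi^!B,\pi^*E)$ by the submodules generated by elements of $\Omega(B,E)$ of total degree at least $r$. On graded pieces, pullback is the inclusion
$$\Omega^r(B,E)\to\Omega^r(B,E)\otimes\Omega(T_\pi).$$
By (A3), $H^0(T_\pi)=C^\infty(Y)$ and $H^j(T_\pi)=0$ for $1\le j\le n$. The cokernel of pullback therefore has no cohomology in degrees at most $n$. This proves statement 1.

Apply statement 1, after a shift, to $\mathrm{Hom}(E,E')$, which lies in degrees $\geq1-n$. It shows that $\pi^*$ is fully faithful on $\mathrm{Rep}_n(B)$.

**Step 2: descending the underlying complex.** Let $n\ge1$ and $E\in\mathrm{Rep}_n(\pi^!B)$. Let $\mathcal E$ be the complex of sheaves $\Omega(T_\pi,E)$, with differential $D_0$.

Work in a product chart $U\times\mathbb R^a\to U$, and let $u$ be a vertical coordinate. The operator $[D_0,\iota_{\partial_u}]$ is a covariant derivative along $\partial_u$ that commutes with $D_0$, $\iota_{\partial_u}$ and $du$. Parallel transport in each vertical coordinate identifies $E|_{T_\pi}$ with the pullback of the complex $E|_{U\times0}$. The Poincaré lemma now has two consequences:

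- The cohomology sheaves $\mathcal H^j$ of $\mathcal E$ vanish outside $0\le j<n$, and are locally inverse images from $Y$.
- For every local section $s$ of $\pi$, restriction $s^{-1}\mathcal E\to s^*E$ is a quasi-isomorphism.

Each $\mathcal H^j$ is locally constant on the simply connected fibers. So a section along $s(U)$ continues uniquely along the fibers to $\pi^{-1}(U)$. Covering a path in a fiber by finitely many product charts shows that this continuation is continuous. Hence $\mathcal H^j=\pi^{-1}\pi_*\mathcal H^j$.

The terms of $\mathcal E$ are fine. By (A3) and the hypercohomology spectral sequence, the $j$-th cohomology sheaf of $\pi_*\mathcal E$ is $\pi_*\mathcal H^j$ for $j<n$.

Put $\mathcal C=\tau_{\le n-1}\pi_*\mathcal E$. Then $\pi^{-1}\mathcal C\to\mathcal E$ is a quasi-isomorphism. Hence so is $\mathcal C\to s^*E$ for each local section $s$.

Thus $\mathcal C$ is locally quasi-isomorphic to complexes of vector bundles of bounded rank in degrees $0,\dots,n-1$. We claim there is one such complex $E'$ on all of $Y$, with a quasi-isomorphism $\Gamma(E')\to\Gamma(\mathcal C)$.

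Induct on the top degree $r$. For $r=0$, the cohomology is a vector bundle. For $r>0$, the top cohomology sheaf is locally generated by boundedly many sections. Since $Y$ is finite-dimensional, a partition of unity shows that it is generated by finitely many global cocycles. These define a map to $\mathcal C$ from a trivial bundle in degree $r$. Its cone is locally quasi-isomorphic to bundles of bounded rank in degrees $0,\dots,r-1$. Applying the inductive hypothesis to the cone proves the claim.

**Step 3: descending the action.** A splitting $\pi^!B\cong T_\pi\oplus\pi^*B$ gives
$$\Omega(\pi^!B,E)=\Omega(B)\otimes\Omega(T_\pi,E),\qquad D=D_0+D_1+\cdots.$$
Here $D_i$ raises the degree in the first factor by $i$, and in the second by $1-i$. Since $D_1$ anticommutes with $D_0$, the subspace $\Omega(B)\otimes\Gamma(\mathcal C)$ is a dg submodule.

By (A4), $E'$ becomes a representation up to homotopy of $B$, with a morphism into this submodule. Extending scalars gives a morphism $\pi^*E'\to E$. By Step 2, its leading term is a quasi-isomorphism along every local section, hence at every point. By (A4), it is a homotopy equivalence. This proves statement 2 for $\pi$.

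**Step 4: the general case.** Apply the above to the projection $A\times T\mathbb R\to A$, for any Lie algebroid $A$. It shows that restriction to any time is an equivalence on $\mathrm{Rep}_n$, and an isomorphism on cohomology with any bounded coefficients. So both statements are invariant under homotopy of morphisms.

By Theorem 1.2, they hold for $f\circ\mathrm{pr}$. The map $\mathrm{pr}$ has contractible fibers, so they hold for $f$. ∎

## 7. Remarks and Future Directions

The range in Theorem 1.6 is sharp. The morphism from $TS^{n+1}$ to a point is an $n$-equivalence. The volume form is not pulled back from the point. For $n\geq1$, neither is the representation up to homotopy that it defines in degrees $0$ and $n$.

Stabilization cannot be omitted from Theorem 1.3, as the Whitehead manifold and $\mathbb R^3$ show. The vector bundle cannot always be taken to be trivial, as the open Möbius band and the circle show.

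We have not treated the conjectures of [L] on LA-groupoids or on the integration of higher Lie algebroids. Our methods use cutoff functions throughout, so they do not apply in the holomorphic category.

## Appendix: Quoted Results

**(A1)** (Stallings [St].) If $O$ is a contractible open subset of $\mathbb R^a$ with $a\ge4$, then $O\times\mathbb R$ is homeomorphic to $\mathbb R^{a+1}$.

**(A2)** (Michael [Mi].) Let $\pi:Z\to Y$ be a submersion with $n$-connected fibers, and let $M$ be a manifold with corners of dimension at most $n+1$. Given a continuous map $M\to Y$, every continuous lift over a closed subset extends to a lift over $M$.

This is the finite-dimensional selection theorem, whose hypotheses hold by the local form of a submersion. If the map is smooth and the given lift is smooth near the closed subset, smooth approximation of sections gives a smooth extension. In particular, $\pi$ induces bijections on $\pi_j$ for $j\le n$ and a surjection on $\pi_{n+1}$.

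**(A3)** (Bernstein–Lunts [BL, 1.9.4].) For $\pi$ as in (A2) and any sheaf $\mathcal S$ of real vector spaces on $Y$, we have $\pi_*\pi^{-1}\mathcal S=\mathcal S$, and $R^j\pi_*\pi^{-1}\mathcal S=0$ for $1\le j\le n$.

**(A4)** (Block [Bl].) Let $\Omega(B)\otimes N$ be a dg module over $\Omega(B)$. Let $\Gamma(E')\to N$ be a $C^\infty(Y)$-linear quasi-isomorphism from a bounded complex of vector bundles. Then the differential of $E'$ extends to a representation up to homotopy, and the quasi-isomorphism extends to a morphism of dg modules. Moreover, a morphism of bounded representations up to homotopy whose leading term is a quasi-isomorphism is a homotopy equivalence.
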